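\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\ensuremath{\mathbb{Q}}}
\newcommand{\RR}{\ensuremath{\mathbb{R}}}
\newcommand{\PPAD}{\ensuremath{\mathrm{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathrm{FIXP}}}
\newcommand{\cETR}{\ensuremath{\exists\RR}}
\newcommand{\SqrtSum}{\textup{\textsc{SqrtSum}}}
\newcommand{\PosSLP}{\textup{\textsc{PosSLP}}}
\newcommand{\CUBE}{\textup{\textsc{Cube}}}
\newcommand{\eps}{\ensuremath{\varepsilon}}
\newcommand{\calS}{\ensuremath{\mathcal{S}}}
\newcommand{\GS}{\ensuremath{\mathcal{G}(\calS)}}
\newcommand{\Gsplice}{\ensuremath{\mathcal{G}_{\mathrm{splice}}}}
\newcommand{\Gvar}{\ensuremath{\mathcal{G}_{\mathrm{var}}}}
\newcommand{\Gmul}{\ensuremath{\mathcal{G}_{\mathrm{mul}}}}
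\newcommand{\avg}{\operatorname{avg}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{\FIXP-Completeness of Stationary Nash Equilibria in Discounted Perfect
  Information Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that computing an exact stationary Nash equilibrium of a discounted
  perfect information (i.e.\ turn-based) stochastic game is \FIXP-complete for
  three or more players. The two-player problem is known to be \PPAD-complete,
  so the complexity is now determined for every number of players. Hardness
  holds for every fixed rational discount factor, and even for deterministic
  games with at most two actions per state and rewards 0 and~1. As consequences,
  every algebraic number in $[0,1]$ can be forced as an equilibrium probability,
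  and computing a stationary Nash equilibrium is also \FIXP-complete for
  stopping reach-a-set games and irreducible mean-payoff games of perfect
  information. When simultaneous moves are allowed, we obtain
  \FIXP-completeness for discounted games with just two players.
\end{abstract}

\section{Introduction}
When a class of games is guaranteed to possess Nash equilibria (NE), the basic
computational task is to find one. We may ask for an approximate NE, in which no
player gains much by deviating, or for an exact NE. These are different tasks.
An approximate NE need not be close to any exact NE, and an exact NE may require
irrational probabilities.

For games in strategic form both tasks have been classified. Daskalakis,
Goldberg, and Papadimitriou~\cite{DGP09} and Chen, Deng, and Teng~\cite{CDT09}
proved that computing an approximate NE is \PPAD-complete, and for two players
so is computing an exact NE. Etessami and Yannakakis~\cite{EY10} introduced the
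class \FIXP\ of algebraic fixed point problems and proved that computing an
exact NE is \FIXP-complete for three or more players.

The standard model of repeated interaction with a changing state is the
discounted stochastic game of Shapley~\cite{Shapley53}. Fink~\cite{Fink64} and
Takahashi~\cite{Takahashi64} showed that every such game has a stationary NE,
also called a Markov perfect equilibrium. Computing an approximate one is in
\PPAD\ by Deng~et~al.~\cite{Deng23} and Jin, Muthukumar, and
Sidford~\cite{JMS23}, and computing an exact one is in \FIXP\ by
Filos-Ratsikas~et~al.~\cite{FHHH21}. The matching lower bounds come from viewing
a game in strategic form as a stochastic game with one state. They therefore
rest entirely on simultaneous moves.

In a game of \emph{perfect information} only one player moves at a time, and
these lower bounds do not apply. Zinkevich, Greenwald, and Littman~\cite{ZGL05}
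observed that a stationary NE may still have to be mixed. Computing an
approximate stationary NE was shown to be \PPAD-hard for polynomially many
players by Jin~et~al.~\cite{JMS23} and for two players by Daskalakis, Golowich,
and Zhang~\cite{DGZ23}. Farina~et~al.~\cite{FKPP26} have recently proved a
related result for coarse correlated equilibria of single-controller games. The
work closest to ours is that of Hansen and Nie~\cite{HN25}, who studied exact
stationary NE. They proved that the two-player problem is \PPAD-complete,
exhibited 3-player games whose only stationary NE is irrational, and proved
\SqrtSum-hardness for four players. The complexity of the exact problem was
thereby left open for every number of players above two.

We close this gap by proving that the problem is \FIXP-complete for three or
more players. Exact equilibria are thus as hard to compute when the players take
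turns as when they move simultaneously. The result holds for every fixed
rational discount factor, and it needs no chance moves, no state with more than
two actions, and no rewards other than 0 and~1. Since stationary coarse
correlated equilibria coincide with stationary NE in perfect information
games~\cite{DGZ23}, it applies to those as well.

Our proof builds on an idea of Hansen and S{\o}lvsten~\cite{HS20}, who showed
that it is \cETR-complete to decide whether an acyclic 7-player perfect
information game has a stationary NE meeting given payoff demands. They store a
variable as the probability of a choice, use threats by other players to force
this probability to be repeated at further states, and obtain products by
letting play pass through such states in sequence. Threat gadgets were used
earlier by Ummels and Wojtczak~\cite{UW11}. In these reductions the payoff
demand rules out the equilibria in which a threat is carried out. A search
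problem offers no such help, since \emph{every} equilibrium must encode a
solution. We therefore let the threats feed back into the game, so that a
violated equality triggers a response that pushes in the opposite direction.
Feedback of this kind is familiar from the example of
Zinkevich~et~al.~\cite{ZGL05} and from the gate gadgets of
Daskalakis~et~al.~\cite{DGP09}.

The difficulty is that threats are now carried out with positive probability,
which disturbs the payoffs of all players at all earlier states. For
\PPAD-hardness it is enough to make such disturbances small, but for
\FIXP-hardness they must vanish. Our main new tool is a small gadget that
removes them exactly. Given states $u_1,u_2,u_3$, it provides a state where the
equilibrium payoff of Player~$i$ is a fixed multiple of that player's payoff
at~$u_i$. In effect, a single move can send each player to a different state.

The reduction also shows that every algebraic number in $[0,1]$ can be forced as
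an equilibrium probability, it gives \SqrtSum-hardness with three players rather
than four, and it extends to reachability and mean-payoff objectives. Finally,
we use the same gadget to prove \FIXP-completeness for \emph{two-player}
discounted games with simultaneous moves. To our knowledge, the lower bounds
previously known for these were \PPAD-hardness~\cite{CDT09} and
\SqrtSum-hardness~\cite{EY10}.

\section{Preliminaries}

\subsection{Discounted Stochastic Games}
An $m$-player stochastic game has a finite set $V$ of states. At a state $s$,
Player~$i$ has a finite nonempty set $A_i(s)$ of actions. An action profile
$a\in\prod_i A_i(s)$ yields a reward vector $r(s,a)\in\QQ^m$, and the next state
is drawn from a rational probability distribution $\pi(s,a)$ on~$V$. The game is
\emph{deterministic} if every $\pi(s,a)$ is concentrated on one state, and
\emph{binary} if $|A_i(s)|\leq 2$ for all $i$ and~$s$. It has \emph{perfect
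  information} if at every state at most one player has more than one action. We
then say that this player \emph{controls} the state.

\subsubsection{Stationary Equilibria}
A strategy of a player selects a distribution over actions after every finite
history. It is \emph{stationary} if the distribution depends only on the current
state. Given a discount factor $\gamma\in(0,1)$ and a strategy profile $\tau$,
the payoff of Player~$i$ from the initial state $s=s_0$ is
\[
  U_i(s)=\operatorname{E}_{\tau}\Bigl[\sum_{k\geq0}\gamma^k r_i(s_k,a_k)\Bigr]
  \enspace .
\]
The profile $\tau$ will always be clear from the context. As
in~\cite{Fink64,HN25}, a \emph{stationary NE} is a profile of stationary
strategies from which no player can profitably deviate, whatever the initial
state.

For a stationary profile, the \emph{value} to Player~$i$ of an action profile
$a$ at $s$ is
\[
  r_i(s,a)+\gamma\sum_{s'\in V}\pi(s,a)(s')\,U_i(s') \enspace ,
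\]
and $U_i(s)$ is the expectation of this value. In a stationary NE the mixed
actions at $s$ form a NE of the strategic form game given by these values, since
otherwise some player would gain by deviating in the first round only. In
particular, a player who controls a state uses only actions of maximum value.

\subsection{The Class \FIXP}
A basic \FIXP\ problem~\cite{EY10} asks for a fixed point of a continuous map
from a rational polytope to itself, where the map is given by a circuit with
gates $+,-,*,\div,\max,\min$ and rational constants. The class \FIXP\ consists
of the search problems that reduce to a basic problem. Here a reduction maps
instances in polynomial time, and recovers each coordinate of a solution as a
polynomial time computable rational affine function of one coordinate of a
solution of the new instance. Our reductions recover solutions simply by
discarding coordinates.

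We rely on two known results. Computing a NE of a 3-player game in strategic
form is \FIXP-complete~\cite{EY10}, and computing a stationary NE of a
discounted stochastic game is in \FIXP~\cite[Theorem~4.4]{FHHH21}.

It is convenient to reduce from a variational inequality over the unit cube,
which we call \CUBE. An instance is a system $\calS=(f_1,\dots,f_n)$ of integer
polynomials in $x_1,\dots,x_n$, listed by monomials, with coefficients in binary
and exponents in unary. A solution is a point $x\in[0,1]^n$ such that for
all~$k$,
\begin{equation}\label{EQ:Cube}
  f_k(x)>0 \implies x_k=1
  \qquad\text{and}\qquad
  f_k(x)<0 \implies x_k=0 \enspace .
\end{equation}
Rational coefficients may be allowed as well, since we can clear denominators.
The following is a routine reformulation of the result of Etessami and
Yannakakis.

\begin{proposition}\label{PROP:Cube}
  \CUBE\ is \FIXP-complete.
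\end{proposition}
\begin{proof}
  The solutions are the fixed points of the map with coordinates
  $\max(0,\min(1,x_k+f_k(x)))$, which gives membership. For hardness, consider a
  3-player game in strategic form. Introduce a variable $x_{ia}$ for each action
  $a$ of Player~$i$ and a variable $y_i$ for each player. The expected payoff of
  action $a$ is a quadratic polynomial in~$x$. Let $q_{ia}$ be $\tfrac12$ plus
  $\eta$ times this polynomial, where $\eta>0$ is small enough that all $q_{ia}$
  take values in $(0,1)$ on the whole cube. To $x_{ia}$ we assign the polynomial
  $q_{ia}(x)-y_i$, and to $y_i$ the polynomial $\sum_a x_{ia}-1$.

  Consider a solution. If $\sum_a x_{ia}>1$, then $y_i=1$ and hence $x_{ia}=0$
  for all $a$. If $\sum_a x_{ia}<1$, then $y_i=0$ and hence $x_{ia}=1$ for all
  $a$. Both cases are contradictory, so $x$ is a mixed strategy profile. If
  $x_{ia}>0$ and $q_{ib}(x)>q_{ia}(x)$, then $q_{ib}(x)>q_{ia}(x)\geq y_i$. This
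  gives $x_{ib}=1$ and $x_{ia}+x_{ib}>1$, which is impossible. Thus $x$ is a NE.
\end{proof}

\section{\FIXP-Completeness of Stationary NE}\label{SEC:Main}
The following is our main theorem.

\begin{theorem}\label{THM:Main}
  Let $m\geq3$ and let $\gamma\in(0,1)$ be rational. Computing a stationary NE
  of a given $m$-player $\gamma$-discounted perfect information game is
  \FIXP-complete. The problem remains \FIXP-hard for deterministic binary games
  in which all rewards are 0 or~1.
\end{theorem}

Membership is a special case of the result of
Filos-Ratsikas~et~al.~\cite{FHHH21}. For hardness it suffices to take $m=3$,
since further players can be added with no choices and zero rewards. We reduce
from \CUBE\ by means of three gadgets.

The gadgets are easiest to describe with a small discount factor. Fix an integer
$L\geq4$ such that
\[
  \eps:=\gamma^L\leq\gamma/100 \enspace .
\]
An \emph{\eps-game} is a deterministic game with discount factor $\eps$ and
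rewards in $\{-\gamma,0,1\}$, where at each state either every player has at
most two actions (a \emph{binary state}), or one player has three actions and
the others have one. All payoffs in an \eps-game lie in $[-2,2]$.

\begin{lemma}\label{LEM:Normalize}
  From an \eps-game $G$ one can construct in polynomial time a deterministic
  binary $\gamma$-discounted game $G'$ with the same players and with rewards in
  $\{0,1\}$, such that every stationary NE of $G'$ induces a stationary NE of
  $G$ with the same probabilities at the binary states of~$G$. If $G$ has
  perfect information, then so does~$G'$.
\end{lemma}
\begin{proof}
  We keep the states of $G$ and replace each round by a block of $L$ rounds. At
  a binary state $s$ the action profile $a$ is chosen in the first round of the
  block. At a state $s$ with three actions, the controlling player decides in
  the first round whether to take the first action and, if not, decides in the
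  second round between the other two. The rest of the block is a path without
  choices that leads to the successor of $(s,a)$ in~$G$.

  Rewards are 0 except in the last two rounds of the block. There Player~$i$
  receives $(0,0)$, $(0,1)$, or $(1,1)$, according to whether $r_i(s,a)$ is
  $-\gamma$, $0$, or~$1$. In all three cases the reward of the block, discounted
  to its first round, is $\gamma^{L-2}(r_i(s,a)+\gamma)$.

  A stationary profile of $G'$ induces one of $G$ by multiplying the
  probabilities within each block, and every strategy of $G$ can be imitated in
  $G'$. A payoff $U_i(s)$ in $G$ corresponds to the payoff
  $\gamma^{L-2}(U_i(s)+\gamma/(1-\eps))$ in~$G'$. A profitable deviation in $G$
  therefore gives one in~$G'$.
\end{proof}

We work with \eps-games from now on. Each of them contains a state $\bot$ that
loops to itself with reward~0, and a state $\top$ that gives every player
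reward~1 and leads to~$\bot$. Thus $U_i(\bot)=0$ and $U_i(\top)=1$ for all~$i$.

\begin{remark}
  In Figure~\ref{fig:splice} the number above a state is the player who controls
  it. An arc labelled $r;d$ that points to $u$ is an action that gives the
  reward vector $r$ at once and reaches $u$ after $d$ rounds, passing through
  $d-1$ new states with no choices and no rewards. Its value to Player~$i$ is
  $r_i+\eps^dU_i(u)$.
\end{remark}

Our first gadget is the splicing game $\Gsplice(u_1,u_2,u_3)$ of
Figure~\ref{fig:splice}. It is attached to arbitrary states $u_1,u_2,u_3$ of the
surrounding game, from which play may well return to the gadget. At the entry
state $c$, Player~1 either moves to $u_1$ (action~1) or passes the turn to
Player~$j$ at $t_j$ (action~$j$, for $j=2,3$). Player~$j$ can then return to $c$
or leave for~$u_j$. Returning punishes Player~1, and leaving rewards Player~1.

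\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth, font=\small]
    \node[circle,draw,minimum size=8mm,label=above:$1$] (c) at (0,0) {$c$};
    \node[circle,draw,minimum size=8mm,label=above:$2$] (t2) at (-4,0) {$t_2$};
    \node[circle,draw,minimum size=8mm,label=above:$3$] (t3) at (4,0) {$t_3$};
    \node (u1) at (0,-2.4) {$u_1$};
    \node (u2) at (-4,-2.4) {$u_2$};
    \node (u3) at (4,-2.4) {$u_3$};
    \path[->]
      (c) edge[bend right=14] node[above] {$(0,1,0);1$} (t2)
      (t2) edge[bend right=14] node[below] {$(-\gamma,0,0);1$} (c)
      (c) edge[bend left=14] node[above] {$(0,0,1);1$} (t3)
      (t3) edge[bend left=14] node[below] {$(-\gamma,0,0);1$} (c)
      (c) edge node[right,pos=0.7] {$(0,-\gamma,-\gamma);2$} (u1)
      (t2) edge node[right,pos=0.7] {$(1,0,0);3$} (u2)
      (t3) edge node[right,pos=0.7] {$(1,0,0);3$} (u3);
  \end{tikzpicture}
  \caption{The splicing game $\Gsplice(u_1,u_2,u_3)$.}
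  \label{fig:splice}
\end{figure}

\begin{lemma}\label{LEM:Splice}
  In every stationary NE of an \eps-game containing $\Gsplice(u_1,u_2,u_3)$ we
  have $U_i(c)=\eps^2U_i(u_i)$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
  Write $z_i=U_i(c)$ and $y_i=\eps^2U_i(u_i)$, so that $|y_i|\leq2\eps^2$. Let
  $p_1,p_2,p_3$ be the probabilities of the three actions at $c$, and let
  $j\in\{2,3\}$. To Player~1 at $c$, action~1 has value $y_1$ and action~$j$ has
  value $\eps U_1(t_j)$. To Player~$j$ at $t_j$, returning has value $\eps z_j$
  and leaving has value $\eps y_j$.

  If $z_j>y_j$, then Player~$j$ returns with probability~1. Then
  $U_1(t_j)\leq-\gamma+2\eps<-2\eps$, and action~$j$ has value less than
  $-2\eps^2\leq y_1$. If $z_j<y_j$, then Player~$j$ leaves with probability~1.
  Then $U_1(t_j)\geq1-2\eps^3>2\eps$, and action~$j$ has value more than
  $2\eps^2\geq y_1$. Hence
  \begin{equation}\label{EQ:Threat}
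    z_j>y_j \implies p_j=0
    \qquad\text{and}\qquad
    z_j<y_j \implies p_1=0 \enspace .
  \end{equation}
  The expected immediate reward of Player~$j$ at $c$ is $p_j-\gamma p_1$, and
  later rounds contribute at most $2\eps$ in absolute value. Therefore
  \begin{equation}\label{EQ:Estimate}
    \bigl|(z_j-y_j)-(p_j-\gamma p_1)\bigr|\leq2\eps+2\eps^2\leq3\eps \enspace .
  \end{equation}

  If $p_j>\gamma p_1+3\eps$, then $z_j>y_j$ by~\eqref{EQ:Estimate} and so
  $p_j=0$ by~\eqref{EQ:Threat}, which is absurd. Thus $p_j\leq p_1+3\eps$ for
  $j=2,3$. It follows that $1=p_1+p_2+p_3\leq3p_1+6\eps$, and so $p_1>\tfrac14$.

  Since Player~1 uses action~1, it has maximum value, and $z_1=y_1$.
  By~\eqref{EQ:Threat} we also have $z_j\geq y_j$. If this inequality were
  strict, then $p_j=0$, and~\eqref{EQ:Estimate} would give
  $z_j-y_j\leq-\gamma/4+3\eps<0$. We conclude that $z_j=y_j$.
\end{proof}

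Let $\beta=\eps^3$. Given rewards $r_1,r_2,r_3\in\{-\gamma,0,1\}$ and states
$u_1,u_2,u_3$, we write
\[
  [\,r_1+u_1,\ r_2+u_2,\ r_3+u_3\,]
\]
for an action that gives the reward vector $(r_1,r_2,r_3)$ and leads in one
round to the entry state of a new copy of $\Gsplice(u_1,u_2,u_3)$. By
Lemma~\ref{LEM:Splice}, in every stationary NE its value to Player~$i$ is
exactly
\begin{equation}\label{EQ:Spliced}
  r_i+\beta\,U_i(u_i) \enspace .
\end{equation}
We abbreviate an entry $r+\bot$ by $r$ and an entry $0+u$ by~$u$. For example,
the action $[1,u,0]$ has value $1$ to Player~1, value $\beta U_2(u)$ to
Player~2, and value $0$ to Player~3. The remaining gadgets use only actions of
this form and are listed in Figure~\ref{fig:gadgets}.

\begin{figure}[ht]
  \centering
  \begin{tabular}{lccll}
    \toprule
    Gadget & State & Player & Action 1 & Action 0\\
    \midrule
    $\Gvar(k,w^+,w^-)$ & $v_k$ & 2 & $[1,\ \hat v_k,\ 1]$ & $[0,\ 0,\ 0]$\\
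     & $\hat v_k$ & 1 & $[w^+,\ 1,\ 0]$ & $[w^-,\ -\gamma,\ 0]$\\
    \midrule
    $\Gmul(k,w^1,w^0)$ & $w$ & 2 & $[w^1,\ \hat w,\ 1]$ & $[w^0,\ 0,\ 0]$\\
     & $\hat w$ & 3 & $[0,\ 1,\ v_k]$ & $[0,\ -\gamma,\ w]$\\
    \bottomrule
  \end{tabular}
  \caption{The variable game $\Gvar$ and the multiplication game $\Gmul$.}
  \label{fig:gadgets}
\end{figure}

The variable game $\Gvar(k,w^+,w^-)$ has two states $v_k$ and $\hat v_k$ and is
attached to states $w^+$ and~$w^-$. We denote by $x_k$ the probability of
action~1 at~$v_k$. At $\hat v_k$, Player~1 compares $w^+$ with $w^-$, and the
outcome determines the incentive of Player~2 at~$v_k$.

\begin{lemma}\label{LEM:Var}
  In every stationary NE we have $U_1(v_k)=U_3(v_k)=x_k$. If
  $U_1(w^+)>U_1(w^-)$ then $x_k=1$, and if $U_1(w^+)<U_1(w^-)$ then $x_k=0$.
\end{lemma}
\begin{proof}
  The first claim is immediate from~\eqref{EQ:Spliced}. To Player~2 at $v_k$,
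  action~1 has value $\beta U_2(\hat v_k)$ and action~0 has value~0. If
  $U_1(w^+)>U_1(w^-)$, then Player~1 takes action~1 at $\hat v_k$, so
  $U_2(\hat v_k)=1$ and $x_k=1$. If $U_1(w^+)<U_1(w^-)$, then Player~1 takes
  action~0, so $U_2(\hat v_k)=-\gamma$ and $x_k=0$.
\end{proof}

The multiplication game $\Gmul(k,w^1,w^0)$ has two states $w$ and $\hat w$ and
is attached to $v_k$ and to states $w^1$ and~$w^0$. It is our counterpart of the
multiplication game of Hansen and S{\o}lvsten~\cite{HS20}. The threat of
Player~3 to leave for $v_k$ makes Player~2 repeat the probability $x_k$ at $w$,
and the product appears in the payoff of Player~1.

\begin{lemma}\label{LEM:Mul}
  In every stationary NE we have
  \[
    U_1(w)=\beta\bigl(x_kU_1(w^1)+(1-x_k)U_1(w^0)\bigr) \enspace .
  \]
\end{lemma}
\begin{proof}
  Let $p$ be the probability of action~1 at $w$. Then $U_3(w)=p$, so to Player~3
  at $\hat w$ action~1 has value $\beta x_k$ and action~0 has value $\beta p$.
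  If $p<x_k$, then Player~3 takes action~1 and $U_2(\hat w)=1$. Player~2 then
  strictly prefers action~1 at $w$, and $p=1\geq x_k$, a contradiction. If
  $p>x_k$, then $U_2(\hat w)=-\gamma$ and $p=0\leq x_k$, again a contradiction.
  Thus $p=x_k$, and the formula follows from~\eqref{EQ:Spliced}.
\end{proof}

It remains to express polynomials by this one operation. Let
$\calS=(f_1,\dots,f_n)$ be an instance of \CUBE. We add a variable $x_0$ with
the polynomial $f_0=1-2x_0$, which will supply the constant~$\tfrac12$.

A \emph{program} is a directed graph with layers $0,1,\dots,d$. Layer~0 consists
of two vertices $\bot$ and $\top$, which compute the polynomials $P_\bot=0$ and
$P_\top=1$. Each layer $\ell\geq1$ \emph{reads} one variable $x_{k(\ell)}$.
Every vertex $w$ in this layer has two successors $w^1,w^0$ in layer $\ell-1$,
possibly equal, and computes
\[
  P_w=x_{k(\ell)}P_{w^1}+(1-x_{k(\ell)})P_{w^0} \enspace .
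\]

\begin{lemma}\label{LEM:Program}
  For each $k=0,\dots,n$ one can construct in polynomial time a program with
  vertices $w_k^+$ and $w_k^-$ in its top layer such that
  $F_k:=P_{w_k^+}-P_{w_k^-}$ has the following property. For $k=0$ we have
  $F_0=f_0$. For $k\geq1$, after substituting $x_0=\tfrac12$, the polynomial
  $F_k$ is a positive multiple of~$f_k$.
\end{lemma}
\begin{proof}
  For $k=0$, one layer reading $x_0$ computes both $1-x_0$ and $x_0$. Let
  $k\geq1$. Expanding the coefficients in binary, we write $f_k$ as a sum of
  polynomially many terms $\pm2^b\mu$, where $\mu$ is a monomial with
  coefficient~1 and $0\leq b\leq B$, for a polynomially bounded~$B$. When
  $x_0=\tfrac12$ we have $2^b\mu=2^Bx_0^{B-b}\mu$. Thus $2^{-B}f_k$ is then the
  difference of two sums of monomials with coefficient~1. Pad both sums with
  zeros so that each has $2^h$ terms, with $h$ as small as possible, and let
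  $D\geq1$ be the least bound on the exponents that occur.

  The lowest $(n+1)D$ layers read each variable $D$ times, so each monomial is
  the product of the variables read by some set of these layers. We build a
  chain with one vertex per layer computing~0, starting from~$\bot$. For each
  monomial we build a chain starting from~$\top$. In a layer of the chosen set,
  $w^1$ is the previous vertex of the chain and $w^0$ lies on the chain
  computing~0. In the other layers both successors are the previous vertex of
  the chain. The top $h$ layers read $x_0$ and form two complete binary trees,
  with roots $w_k^+$ and $w_k^-$, whose leaves are the ends of the chains for
  the terms of the two sums. When $x_0=\tfrac12$ each root computes the average
  of its leaves, so $F_k=2^{-B-h}f_k$.
\end{proof}

We can now assemble the reduction.

\begin{proof}[Proof of Theorem~\ref{THM:Main}]
  Given $\calS$, construct the programs of Lemma~\ref{LEM:Program} and form an
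  \eps-game $\GS$ as follows. The vertices $\bot$ and $\top$ of each program are
  identified with the states of the same names. A vertex $w$ in a layer
  $\ell\geq1$ becomes the state $w$ of a copy of $\Gmul(k(\ell),w^1,w^0)$. For
  each $k=0,\dots,n$ we add $\Gvar(k,w_k^+,w_k^-)$. This is a 3-player perfect
  information game of polynomial size.

  Consider any stationary NE of $\GS$, and let $x=(x_0,\dots,x_n)$ be the
  probabilities of action~1 at $v_0,\dots,v_n$. By Lemma~\ref{LEM:Mul} and
  induction on $\ell$, every vertex $w$ in layer $\ell$ of a program satisfies
  $U_1(w)=\beta^\ell P_w(x)$. Since $w_k^+$ and $w_k^-$ lie in the same layer,
  \begin{equation}\label{EQ:Sign}
    U_1(w_k^+)-U_1(w_k^-) \quad\text{has the same sign as}\quad F_k(x)
    \enspace .
  \end{equation}
  By Lemma~\ref{LEM:Var}, $F_k(x)>0$ implies $x_k=1$ and $F_k(x)<0$ implies
  $x_k=0$. For $k=0$ this excludes both $x_0<\tfrac12$ and $x_0>\tfrac12$. Hence
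  $x_0=\tfrac12$, and $F_k(x)$ has the same sign as $f_k(x)$ for all $k\geq1$.
  Thus $(x_1,\dots,x_n)$ satisfies~\eqref{EQ:Cube}.

  Finally we apply Lemma~\ref{LEM:Normalize} to $\GS$. The resulting game has
  all the properties stated in the theorem. As the states $v_k$ are binary, in
  each of its stationary NE the probabilities of action~1 at $v_1,\dots,v_n$
  form a solution of~$\calS$. By Proposition~\ref{PROP:Cube} this proves
  \FIXP-hardness.
\end{proof}

\subsection{Algebraic Numbers and Approximation}
Bubelis~\cite{Bubelis79} showed that algebraic numbers of arbitrary degree are
needed to describe the NE of 3-player games in strategic form. The same is true
with perfect information, which extends the irrational examples of Hansen and
Nie~\cite{HN25}.

\begin{corollary}\label{COR:Algebraic}
  Let $\gamma\in(0,1)$ be rational and let $\alpha\in[0,1]$ be algebraic. There
  is a deterministic binary 3-player $\gamma$-discounted perfect information
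  game with rewards in $\{0,1\}$ that has an action played with probability
  exactly $\alpha$ in every stationary NE.
\end{corollary}
\begin{proof}
  Let $g$ be the minimal polynomial of $\alpha$. Since $\alpha$ is a simple
  root, we may choose the sign of $g$ and rationals $a<\alpha<b$ so that $g>0$
  on $[a,\alpha)$ and $g<0$ on $(\alpha,b]$. Put $\lambda=a+(b-a)x_1$,
  $f_1=g(\lambda)$, and $f_2=\lambda-x_2$. In a solution of this instance of
  \CUBE, $f_1>0$ would give $\lambda=b$ and $f_1<0$ would give $\lambda=a$. Both
  are contradictory, so $\lambda=\alpha$. Likewise $f_2>0$ would give
  $\alpha>x_2=1$ and $f_2<0$ would give $\alpha<x_2=0$. Thus $x_2=\alpha$, and
  we apply the reduction above.
\end{proof}

Etessami and Yannakakis~\cite{EY10} proved that for any fixed $\delta<\tfrac12$,
it is hard for both \SqrtSum\ and \PosSLP\ to approximate within $\delta$ the
probability of a given action in some exact NE of a 3-player game in strategic
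form. (These are the problems of comparing a sum of square roots of integers
with an integer, and of deciding whether an integer given by an arithmetic
circuit is positive.) Our reductions reproduce these probabilities unchanged, so
we obtain the following.

\begin{corollary}
  Fix $\delta<\tfrac12$. For the restricted 3-player games of
  Theorem~\ref{THM:Main}, it is \SqrtSum-hard and \PosSLP-hard to approximate
  within $\delta$ the probability of a given action in some stationary NE.
\end{corollary}

\subsection{Reachability and Mean-Payoff Objectives}
We next consider two undiscounted models. In a \emph{reach-a-set game} some
states are absorbing terminals, and the payoff of a player is the probability of
reaching a given set of terminals. The game is \emph{stopping} if a terminal is
reached with probability~1 from every state under every strategy profile. In a
\emph{mean-payoff game} the payoff is the expected limit inferior of the average
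reward. The game is \emph{irreducible} if every stationary profile induces an
irreducible Markov chain. Stationary NE are defined as before.

\begin{theorem}\label{THM:Undiscounted}
  For $m\geq3$, computing a stationary NE is \FIXP-complete for $m$-player
  stopping reach-a-set games of perfect information, and for $m$-player
  irreducible mean-payoff games of perfect information.
\end{theorem}
\begin{proof}
  For hardness, let $G$ be one of the restricted games of Theorem~\ref{THM:Main}
  with $\gamma=\tfrac12$. To obtain a reach-a-set game, add a terminal for each
  vector in $\{0,1\}^m$, and let Player~$i$ aim for the terminals whose $i$th
  entry is~1. After action $a$ at $s$, move to the terminal $r(s,a)$ with
  probability $\tfrac12$, and otherwise move as in~$G$. This game is stopping
  and its payoffs are $U_i(s)/2$, so it has the same stationary NE as~$G$.

  To obtain a mean-payoff game, keep the rewards of $G$, but after each action
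  move to a uniformly random state with probability~$\tfrac12$. This game is
  irreducible. If a stationary profile has transition matrix $M$ in $G$, its
  invariant distribution in the new game is $\tfrac12\nu(I-\tfrac12M)^{-1}$,
  where $\nu$ is uniform. The mean payoff of Player~$i$ is therefore
  $\frac{1}{2|V|}\sum_sU_i(s)$. In a stationary NE each player maximizes this
  sum over stationary strategies. A discounted Markov decision process has a
  stationary strategy that is optimal from all states at once~\cite{Puterman94},
  so each player then maximizes every $U_i(s)$. Hence the profile is a
  stationary NE of~$G$.

  For membership we use the map of Nash~\cite{Nash51}, as
  Deng~et~al.~\cite{Deng23} do for discounted games. Let $\tau$ be a stationary
  profile with transition matrix $M$ and expected rewards $\bar r_i$. In a
  stopping game the payoffs are the unique solution of $U_i=MU_i$ with the given
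  values at the terminals. In an irreducible game the mean payoff $g_i$ and a
  vector $h_i$ that vanishes at a fixed state are the unique solution of
  $g_i\mathbf{1}+h_i=\bar r_i+Mh_i$. These square linear systems are nonsingular
  for every $\tau$. By Cramer's rule and the division-free determinant circuits
  of Berkowitz~\cite{Berkowitz84}, their solutions are computed from $\tau$ by a
  circuit of polynomial size.

  For a state $s$ controlled by Player~$i$, let $D(s,a)$ be the right-hand side
  minus the left-hand side of that player's equation at $s$, when the row of $M$
  and the reward at $s$ are replaced by those of action~$a$. Then
  $\sum_a\tau(s,a)D(s,a)=0$. Consider the map
  \[
    \tau(s,a)\mapsto
    \frac{\tau(s,a)+\max(0,D(s,a))}{1+\sum_b\max(0,D(s,b))} \enspace .
  \]
  At every $s$ some action in the support of $\tau$ has $D(s,a)\leq0$, and the
  map would decrease its probability if any $D(s,b)$ were positive. At a fixed
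  point we thus have $D\leq0$ everywhere. These are the optimality equations of
  the Markov decision processes faced by the players~\cite{Puterman94}, so every
  fixed point is a stationary NE.
\end{proof}

\section{Two-Player Games with Simultaneous Moves}
By the \PPAD-membership result of Hansen and Nie~\cite{HN25}, two-player perfect
information games always have a rational stationary NE. The third player in
Theorem~\ref{THM:Main} is therefore necessary. In our reduction this player
serves only to enforce the repetition of probabilities in $\Gmul$. With
simultaneous moves, Player~1 can take over that task.

\begin{theorem}\label{THM:Two}
  Let $\gamma\in(0,1)$ be rational. Computing a stationary NE of a given
  2-player $\gamma$-discounted stochastic game is \FIXP-complete. The problem
  remains \FIXP-hard for deterministic binary games in which all rewards are 0
  or~1.
\end{theorem}

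Delete from $\Gsplice$ the state $t_3$, action~3, and all rewards of Player~3.
The proof of Lemma~\ref{LEM:Splice} applies unchanged, with $j=2$ and $p_3=0$.
We may thus let an action profile have the outcome $[r_1+u_1,\ r_2+u_2]$, with
values given by~\eqref{EQ:Spliced}. We keep $\Gvar$, with the third entries
deleted, and the claims of Lemma~\ref{LEM:Var} that do not mention Player~3
still hold.

To replace $\Gmul$ we use two kinds of states at which Player~1 chooses
$a\in\{0,1\}$ and Player~2 simultaneously chooses $b\in\{0,1\}$. For states $u$
and $u'$, the state $\avg(u,u')$ has outcome $[1+u,\ 0]$ if $a=b$ and outcome
$[u',\ 1]$ if $a\neq b$. Since $4\beta<1$, Player~1 strictly prefers $a=b$,
while Player~2 strictly prefers $a\neq b$. This is a game of matching pennies,
whose only NE is uniform. In every stationary NE we therefore have
\begin{equation}\label{EQ:Avg}
  U_1(\avg(u,u'))=\tfrac12\bigl(1+\beta U_1(u)+\beta U_1(u')\bigr) \enspace .
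\end{equation}
The new multiplication game $\Gmul'(k,w^1,w^0)$ has a state $w$ with the
outcomes shown in Figure~\ref{fig:mul2}.

\begin{figure}[ht]
  \centering
  \begin{tabular}{lcc}
    \toprule
     & $b=1$ & $b=0$\\
    \midrule
    $a=1$ & $[\avg(w^1,v_k),\ 1]$ & $[\avg(w^0,v_k),\ 0]$\\
    $a=0$ & $[\avg(w^1,\top),\ 0]$ & $[\avg(w^0,\bot),\ 1]$\\
    \bottomrule
  \end{tabular}
  \caption{The state $w$ of the game $\Gmul'(k,w^1,w^0)$.}
  \label{fig:mul2}
\end{figure}

\begin{lemma}\label{LEM:Mul2}
  In every stationary NE we have
  \[
    U_1(w)=\frac{\beta}{2}
    +\frac{\beta^2}{2}\bigl(x_k+x_kU_1(w^1)+(1-x_k)U_1(w^0)\bigr) \enspace .
  \]
\end{lemma}
\begin{proof}
  Let $p$ be the probability of $b=1$ at $w$. By~\eqref{EQ:Spliced}
  and~\eqref{EQ:Avg}, the expected value of action $a$ to Player~1 is
  \[
    \frac{\beta}{2}
    +\frac{\beta^2}{2}\bigl(e_a+pU_1(w^1)+(1-p)U_1(w^0)\bigr) \enspace ,
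  \]
  where $e_1=x_k$ and $e_0=p$. Player~2 has value~1 if $a=b$ and value~0
  otherwise. If $p<x_k$, then Player~1 plays $a=1$, and so $p=1$. If $p>x_k$,
  then Player~1 plays $a=0$, and so $p=0$. Both cases are contradictory. Thus
  $p=x_k$, and both actions of Player~1 have the claimed value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Two}]
  Membership again follows from~\cite{FHHH21}. For hardness, construct $\GS$
  with $\Gmul'$ in place of $\Gmul$, and consider a stationary NE. For a given
  program, define $\kappa_0=0$ and
  $\kappa_\ell=\frac\beta2+\frac{\beta^2}{2}(x_{k(\ell)}+\kappa_{\ell-1})$. By
  Lemma~\ref{LEM:Mul2} and induction, every vertex $w$ in layer $\ell$ satisfies
  \[
    U_1(w)=\kappa_\ell+(\beta^2/2)^\ell P_w(x) \enspace .
  \]
  The term $\kappa_\ell$ is the same for all vertices of the layer,
  so~\eqref{EQ:Sign} holds. The proof is then completed exactly as for
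  Theorem~\ref{THM:Main}, using Lemma~\ref{LEM:Var} and
  Lemma~\ref{LEM:Normalize}.
\end{proof}

\section{Conclusion}
We have determined how many players are needed for exact stationary NE of
discounted stochastic games to be \FIXP-complete: three with perfect
information, and two with simultaneous moves. Neither result needs chance moves.
Our games are far from zero-sum, and we do not resolve whether Shapley's
two-player zero-sum games are \FIXP-hard (cf.~\cite{EY10,FHHH21}). Our gadgets
also use that the equilibrium condition holds from every state. It would be
interesting to know the complexity of computing a stationary profile of a
deterministic game that is only required to be a NE from one given initial
state.

\end{document}
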